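# Power set modulo small, without pcf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be singular of uncountable cofinality $\kappa$, with $2^\kappa<\mu$. Shelah proved, using pcf theory, that forcing with the closed subsets of $\mu$ of cardinality $\mu$ is equivalent to $\mathrm{Levy}(\aleph_0,\mathbf U_{J^{\rm bd}_\kappa}(\mu))$. We give an elementary proof, in which the Erdős–Rado theorem, applied to nested intervals, takes the place of scales. We also derive, without pcf, his accompanying theorems on the chain condition of $\mathcal P(\mu)/[\mu]^{<\mu}$ and on partitions of a regular cardinal.

## §0 Introduction

The study of $\mathcal P(\mu)/[\mu]^{<\mu}$ as a forcing notion goes back to Balcar and Vopěnka [BaVo72]. Write $\mathbb P_\mu$ for $[\mu]^\mu$, a subset being a stronger condition, and $\mathbb Q_\mu$ for its suborder of sets closed in $\mu$. Two forcing notions are *equivalent* if their completions are isomorphic. One asks:

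$\otimes$ (a) which cardinals does $\mathbb P_\mu$ collapse?

  (b) which Levy algebras lie naturally inside its completion?

Recall that $\mathfrak b_\kappa$ is the least size of a subset of ${}^\kappa\kappa$ that is unbounded under eventual domination. The background to Shelah's paper [Sh861] is as follows.

$\boxtimes$ (i) For regular $\kappa>\aleph_0$, $\mathbb P_\kappa$ makes $\mathfrak b_\kappa$ countable (Balcar, Simon [BaSi88]).

  (ii) For singular $\mu$ of cofinality $\kappa>\aleph_0$, so does $\mathbb P_\mu$, and it was conjectured to make $\mu^+$ countable (Balcar, Simon [BaSi95]).

  (iii) For singular $\mu$ of countable cofinality, $\mathbb Q_\mu$ is equivalent to $\mathrm{Levy}(\aleph_1,\mu^{\aleph_0})$ (Kojman, Shelah [KjSh720]).

**0.1 Definition.** For $\kappa=\mathrm{cf}(\mu)<\mu$, let $\mathbf U_{J^{\rm bd}_\kappa}(\mu)$ be the least size of a family $\mathcal P\subseteq[\mu]^{\le\kappa}$ such that for each $g:\kappa\to\mu$ some $u\in\mathcal P$ contains $g(i)$ for unboundedly many $i$.

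The main theorem of [Sh861] is the following.

**0.2 Theorem.** *If $\aleph_0<\kappa=\mathrm{cf}(\mu)$ and $2^\kappa<\mu$, then $\mathbb Q_\mu$ is equivalent to $\mathrm{Levy}(\aleph_0,\mathbf U_{J^{\rm bd}_\kappa}(\mu))$, and it embeds completely into the completion of $\mathbb P_\mu$.*

It comes with two companions.

**0.3 Theorem.** *Let $\mu>\aleph_0$ and let $\mathbb P_\mu$ have an antichain of size $\chi$. If $\mu$ is regular, or is as in 0.2, then $\mathbb P_\mu$ forces $|\chi|\le\aleph_0$. If $\mathrm{cf}(\mu)=\aleph_0$, it forces $|\chi|\le\aleph_1$.*

**0.4 Theorem.** *For regular $\kappa>\aleph_0$ there are $\mathfrak b_\kappa$ partitions of $\kappa$ into $\kappa$ pieces such that every $p\in[\kappa]^\kappa$ meets all the pieces of one of them in $\kappa$ points.*

We prove all three; see 1.9 for 0.2, see 1.13 and 2.8 for 0.3, and 2.7 for 0.4. As in [Sh861], the range $\aleph_0<\mathrm{cf}(\mu)<\mu<2^{\mathrm{cf}(\mu)}$ is not covered.

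The original proof of 0.2 has two heavy ingredients. One is pcf theory: $\mathbf U$ is identified with a supremum of pseudopowers by [Sh589], and the no-holes theorem of [Sh:g] provides scales along which antichains are built. The other is Theorem 0.4, which tells where to place these scales.

Our proof of 0.2 uses neither. The definition of $\mathbf U$ itself lets us refine a list of $\mathbf U$ conditions so that each is carried by intervals avoiding the endpoints used earlier (1.6). Such intervals are nested when they meet, so each refined condition is compatible with at most $2^\kappa$ earlier ones (1.7). Counting then splits a further refinement into $\mathfrak b_\kappa$ antichains (1.8), and $\boxtimes$(i) finishes the proof.

Claims 1.6–1.8 are the new part. They have two precursors in [KjSh720], both for countable cofinality: a lemma on intervals avoiding countable sets, and a report of an earlier Erdős–Rado argument of Shelah. Claims 1.4, 1.5 and 1.11 follow [KjSh720] and [Sh861]. Section 2 is a shortened form of the arguments of [BaSi88] and [Sh861, §2], included so that neither $\boxtimes$(i) nor 0.4 has to be quoted.

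We do quote three classical facts.

(F1) $(2^\kappa)^+\to(\omega)^2_\kappa$ for infinite $\kappa$ (Erdős, Rado [ErRa56]).

(F2) A stationary subset of a regular $\theta>\aleph_0$ splits into $\theta$ stationary sets (Solovay; [Je03, 8.10]).

(F3) If $\lambda>\aleph_0$, a forcing notion of density at most $\lambda$ which makes $\lambda$ countable is equivalent to $\mathrm{Levy}(\aleph_0,\lambda)$ (McAloon; [Je03, 26.7]).

Throughout, $G$ is the generic filter, and "almost all" means all but boundedly many. In both $\mathbb P_\mu$ and $\mathbb Q_\mu$, conditions $p,q$ are compatible iff $|p\cap q|=\mu$, and $p$ forces $q\in G$ whenever $|p\setminus q|<\mu$.

## §1 The closed sets give the Levy algebra

**1.1 Hypothesis.**

(a) $\kappa=\mathrm{cf}(\mu)<\mu$, where $\kappa=\aleph_0$ is allowed.

(b) $\langle\mu_i:i<\kappa\rangle$ is an increasing continuous sequence of cardinals above $\kappa$ with limit $\mu$. If $2^\kappa<\mu$, we take $\mu_0\ge2^\kappa$.

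(c) $\lambda=\mathbf U_{J^{\rm bd}_\kappa}(\mu)$.

Clearly $\lambda\le\mu^\kappa$, and the constant functions show that $\lambda\ge\mu$.

**1.2 Definition.** An *interval* is a set $[s,t]$ with $s\le t<\mu$. For $p\in\mathbb Q_\mu$ and a family $\bar I$ of at most $\kappa$ intervals, let $p[\bar I]=p\cap\mathrm{cl}(\bigcup\bar I)$, the closure being taken in $\mu$.

**1.3 Observation.** Let $p\in\mathbb Q_\mu$.

1) Taking the closure in 1.2 adds at most $\kappa$ points. If $\sup\{|p\cap I|:I\in\bar I\}=\mu$, then $p[\bar I]\in\mathbb Q_\mu$.

2) For each infinite cardinal $\theta<\mu$ there are $\mu$ pairwise disjoint intervals, each containing exactly $\theta$ points of $p$. Hence any set of size $<\mu$ misses one of them.

*Proof.* For 1), every added point is a limit of right endpoints. For 2), list $p$ increasingly as $\langle x_\alpha:\alpha<\mu\rangle$ and take the intervals $[x_{\theta\cdot\alpha+1},x_{\theta\cdot(\alpha+1)}]$. $\square_{1.3}$

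Let $\mathrm{acc}(p)$ be the set of accumulation points of $p$ below $\mu$.

**1.4 Claim.** 1) *The map $p\mapsto\mathrm{acc}(p)$ is a projection from $\mathbb P_\mu$ onto a dense subset of $\mathbb Q_\mu$. So $\mathbb Q_\mu$ embeds completely into the completion of $\mathbb P_\mu$.*

2) *$\mathbb P_\kappa$ embeds completely into $\mathbb Q_\mu$.*

*Proof.* 1) The map preserves inclusion, and $\mathrm{acc}(q)\subseteq q$ for closed $q$. Let $q\subseteq\mathrm{acc}(p)$ be in $\mathbb Q_\mu$, and put $p'=\{\min(p\setminus(\alpha+1)):\alpha\in q\}$. The points of $q$ and $p'$ alternate, so $p'\in[p]^\mu$ and $\mathrm{acc}(p')\subseteq q$.

2) Let $J_i=[\mu_i,\mu_{i+1}]$ and $e(A)=\mathrm{cl}(\bigcup_{i\in A}J_i)$. Then $e$ preserves inclusion and incompatibility. The $J_i$ cover $\mu\setminus\mu_0$, so for $q\in\mathbb Q_\mu$ there is an increasing sequence $\langle i_\varepsilon:\varepsilon<\kappa\rangle$ with $|q\cap J_{i_\varepsilon}|\ge\mu_\varepsilon$. Then $q$ is compatible with $e(A)$ for every unbounded $A\subseteq\{i_\varepsilon:\varepsilon<\kappa\}$. $\square_{1.4}$

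**1.5 Claim.** *$\mathbb Q_\mu$ has a dense subset $D$ of size at most $\lambda+2^\kappa$.*

*Proof.* We need the easiest case of Shelah's club guessing [Sh:g, III].

$(*)$ Let $\theta>\aleph_0$ be regular and $\mathrm{cf}(\rho)=\theta^{++}$. There are at most $|\rho|$ sets of size $\theta$ such that every club of $\rho$ includes one of them.

[Why? For $\delta<\rho$ of cofinality $\theta$ fix a club $C_\delta\subseteq\delta$ of order type $\theta$. For a club $E\subseteq\rho$, let $\mathcal C_E$ consist of the sets $C_\delta\cap E$ with $\delta=\sup(E\cap\delta)$; they have size $\theta$. If no $\mathcal C_E$ works, choose decreasing clubs $E_\xi$ for $\xi<\theta^+$ such that $E_{\xi+1}$ includes no member of $\mathcal C_{E_\xi}$. Let $\delta<\rho$ be an accumulation point of $\bigcap_\xi E_\xi$ of cofinality $\theta$. Then $\langle C_\delta\cap E_\xi:\xi<\theta^+\rangle$ is strictly decreasing, although $|C_\delta|=\theta$.]

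Let $\mathcal C$ be the union of these families over all such $\rho<\mu$. As $|\mathcal C|\le\mu$, there is $\mathcal P\subseteq[\mathcal C]^{\le\kappa}$ of size at most $\lambda$ which works as in 0.1 for functions from $\kappa$ to $\mathcal C$. Let $D$ consist of the conditions of the form $\mathrm{cl}(\bigcup v)$ with $v\subseteq u\in\mathcal P$.

Let $q\in\mathbb Q_\mu$. For $i<\kappa$, the first $\mu_i^{+++}$ points of $q$ form a club in their supremum, so $q$ includes some $K_i\in\mathcal C$ of size $\mu_i^+$. Some $u\in\mathcal P$ contains $K_i$ for unboundedly many $i$. For $v=u\cap\{K_i:i<\kappa\}$, the set $\mathrm{cl}(\bigcup v)$ is a member of $D$ included in $q$. $\square_{1.5}$

**1.6 Claim.** *Let $p\in\mathbb Q_\mu$ and $\mathcal F\subseteq[\mu]^{\le\kappa}$, with $|\mathcal F|<\lambda$. There are intervals $\langle I_i:i<\kappa\rangle$ with $|p\cap I_i|=\mu_i$ such that each $u\in\mathcal F$ misses $I_i$ for almost all $i$.*

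*Proof.* For each $i$ take pairwise disjoint intervals $\langle I_{i,\alpha}:\alpha<\mu\rangle$ with $|p\cap I_{i,\alpha}|=\mu_i$. For $u\in\mathcal F$ the set
$$u'=\{\alpha<\mu: u\cap I_{i,\alpha}\ne\emptyset\text{ for some }i<\kappa\}$$
has size at most $\kappa$. By the minimality of $\lambda$ there is $g:\kappa\to\mu$ such that, for each $u\in\mathcal F$, we have $g(i)\notin u'$ for almost all $i$. Put $I_i=I_{i,g(i)}$. $\square_{1.6}$

**1.7 Main Claim.** *For any conditions $\langle p_\alpha:\alpha<\lambda\rangle$ in $\mathbb Q_\mu$ there are conditions $r_\alpha\subseteq p_\alpha$ such that each $r_\alpha$ is compatible with $r_\beta$ for at most $2^\kappa$ ordinals $\beta<\alpha$.*

*Proof.* By induction on $\alpha$ choose $\bar I^\alpha=\langle I^\alpha_i:i<\kappa\rangle$ by applying 1.6 to $p_\alpha$ and the family $\{u_\beta:\beta<\alpha\}$, where $u_\beta$ is the set of endpoints of the intervals of $\bar I^\beta$. Let $r_\alpha=p_\alpha[\bar I^\alpha]$. An interval which meets another, and contains neither of its endpoints, lies strictly inside it. Hence:

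$(*)$ If $\beta<\alpha$, then for almost all $i$ and for every $j$, if $I^\alpha_i$ meets $I^\beta_j$ then $I^\alpha_i\subseteq I^\beta_j$ and $\max I^\alpha_i<\max I^\beta_j$.

Fix $\alpha$. For $\beta<\alpha$ let $W_\beta=\{i:I^\alpha_i\subseteq I^\beta_j\text{ for some }j\}$. Suppose $r_\beta$ is compatible with $r_\alpha$. Then $\bigcup\bar I^\alpha\cap\bigcup\bar I^\beta$ has size $\mu$. Fewer than $\kappa$ intervals have a bounded union, so by $(*)$ the set $W_\beta$ is unbounded in $\kappa$.

If the claim fails at $\alpha$, there are therefore an unbounded $W\subseteq\kappa$ and a set $Y\subseteq\alpha$ of size $(2^\kappa)^+$ with $W_\beta=W$ for all $\beta\in Y$. For $\beta\in Y$ and $i\in W$ choose $j_\beta(i)$ with $I^\alpha_i\subseteq I^\beta_{j_\beta(i)}$, and put
$$t_\beta(i)=\max I^\beta_{j_\beta(i)}.$$
Since $t_\beta(i)\ge\max I^\alpha_i\ge\mu_i$, the function $j_\beta$ is unbounded in $\kappa$.

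Let $\gamma<\beta$ be in $Y$. For each $i\in W$ the intervals $I^\beta_{j_\beta(i)}$ and $I^\gamma_{j_\gamma(i)}$ meet, as both include $I^\alpha_i$. Taking $i$ with $j_\beta(i)$ large enough, we get $t_\beta(i)<t_\gamma(i)$ from $(*)$. Colour the pair $\{\gamma,\beta\}$ by such an $i$. By (F1) there is an infinite homogeneous set, and it yields an infinite descending sequence of ordinals. $\square_{1.7}$

**1.8 Claim.** *Assume $2^\kappa<\mu$. For any conditions $\langle p_\alpha:\alpha<\lambda\rangle$ in $\mathbb Q_\mu$ there are conditions $a_\alpha\subseteq p_\alpha$ and ordinals $\gamma_\alpha<\mathfrak b_\kappa$ such that $a_\alpha,a_\beta$ are incompatible whenever $\alpha\neq\beta$ and $\gamma_\alpha=\gamma_\beta$.*

*Proof.* Let $\{f_\gamma:\gamma<\mathfrak b_\kappa\}\subseteq{}^\kappa\kappa$ be unbounded. Call $Z\subseteq\mu$ *$\gamma$-thin* if $|Z\cap\mu_{f_\gamma(i)}|\le\mu_i$ for every $i<\kappa$. Since $2^\kappa\le\mu_0$, a union of at most $2^\kappa$ sets that are $\gamma$-thin is $\gamma$-thin.

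$(*)_1$ For each $\gamma$, every $q\in\mathbb Q_\mu$ includes a $\gamma$-thin condition.

[Why? Choose intervals $I_i$ above $\sup_{j<i}\mu_{f_\gamma(j)}$ with $|q\cap I_i|=\mu_i$. Only the $I_i$ with $i\le j$ can meet $\mu_{f_\gamma(j)}$, so $q[\bar I]$ is $\gamma$-thin.]

$(*)_2$ For every $r\in\mathbb Q_\mu$ there is $\gamma$ such that, for each $\gamma$-thin $Z$, some condition $q\subseteq r$ has $|q\cap Z|\le\kappa$.

[Why? Let $\rho_i$ be the supremum of the first $\mu_i^+$ points of $r$. Choose $\gamma$ such that $W=\{i:\rho_i<\mu_{f_\gamma(i)}\}$ is unbounded. If $Z$ is $\gamma$-thin and $i\in W$, then $|Z\cap\rho_i|\le\mu_i$, so $Z\cap\rho_i$ is bounded in $\rho_i$. Hence some interval $I_i\subseteq\rho_i\setminus Z$ contains $\mu_i$ points of $r$. Take $q=r[\langle I_i:i\in W\rangle]$.]

Let $\langle r_\alpha:\alpha<\lambda\rangle$ be as in 1.7, and let $\gamma_\alpha$ be given by $(*)_2$ for $r_\alpha$. We choose a $\gamma_\alpha$-thin condition $a_\alpha\subseteq r_\alpha$ by induction on $\alpha$. The set
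$$Z=\bigcup\{a_\beta:\beta<\alpha,\ \gamma_\beta=\gamma_\alpha,\ r_\beta\text{ is compatible with }r_\alpha\}$$
is a union of at most $2^\kappa$ sets that are $\gamma_\alpha$-thin, so it is $\gamma_\alpha$-thin. By $(*)_2$ and then $(*)_1$, there is a $\gamma_\alpha$-thin condition $a_\alpha\subseteq r_\alpha$ with $|a_\alpha\cap Z|\le\kappa$. It is incompatible with every earlier $a_\beta$ for which $\gamma_\beta=\gamma_\alpha$. $\square_{1.8}$

**1.9 Conclusion.** *Theorem 0.2 holds.*

*Proof.* The embedding is given by 1.4(1). The dense set $D$ of 1.5 has size at most $\lambda$, so by (F3) it suffices to show that $\mathbb Q_\mu$ makes $\lambda$ countable.

List $D\times\lambda$ as $\langle(p_\alpha,\xi_\alpha):\alpha<\lambda\rangle$ and apply 1.8. In $V[G]$ let $A=\{\alpha:a_\alpha\in G\}$. For each $\xi<\lambda$ the set $\{a_\alpha:\xi_\alpha=\xi\}$ is dense, so $\alpha\mapsto\xi_\alpha$ maps $A$ onto $\lambda$. On the other hand, $\alpha\mapsto\gamma_\alpha$ is one-to-one on $A$. Finally, the ordinal $\mathfrak b_\kappa^V$ is countable in $V[G]$, by 1.4(2) and 2.6 below. $\square_{1.9}$

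**1.10 Remark.** The special cases noted in [Sh861] also need no pcf. Suppose $\kappa>\aleph_0$ and $|\alpha|^\kappa<\mu$ for all $\alpha<\mu$. The tree ${}^{<\kappa}\mu$ has $\mu$ nodes, and a set of $\kappa$ nodes meets at most $2^\kappa$ branches cofinally, so $\lambda=\mu^\kappa$. If $\mu$ is moreover strong limit, then $\lambda=2^\mu$, and by (F3) $\mathbb P_\mu$ itself is equivalent to $\mathrm{Levy}(\aleph_0,2^\mu)$.

We turn to 0.3. The next claim isolates Shelah's coding argument, and does not depend on 1.1.

**1.11 Claim.** *Let $\theta$ be an infinite cardinal and $\mathcal F\subseteq{}^\theta\theta$. Suppose every $p\in\mathbb P_\theta$ is mapped onto $\theta$ by some $c\in\mathcal F$. If $\mathbb P_\theta$ has an antichain $\langle X_\xi:\xi<\chi\rangle$, then it forces $|\chi|\le|\mathcal F|$.*

*Proof.* In $V[G]$ say that $c$ *codes* $\xi$ if $c$ maps some $q\in G$ one-to-one into $X_\xi$. Two members of $G$ have $\theta$ common points, so $c$ codes at most one $\xi$. Given $p$ and $\xi$, take $c\in\mathcal F$ with $c[p]=\theta$, and choose in $p$ one preimage of each point of $X_\xi$. The resulting condition forces that $c$ codes $\xi$. So every $\xi<\chi$ is coded. $\square_{1.11}$

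For countable cofinality we need the collapse in $\boxtimes$(iii). Nested intervals give it too, without the Trichotomy theorem used in [KjSh720].

**1.12 Claim.** *If $\kappa=\aleph_0$, then $\mathbb Q_\mu$ forces that $(\mu^{\aleph_0})^V$ has size $\aleph_1$.*

*Proof.* Given conditions $p_0\supseteq p_1\supseteq\cdots$, choose intervals $I_n$ above $\mu_n$ with $|p_n\cap I_n|=\mu_n$. Then $\bigcup_n(p_n\cap I_n)$ is a condition included in $p_0$ which forces every $p_n$ into $G$; call it a *limit* of the sequence. So no new $\omega$-sequences are added.

In $V[G]$ choose, by induction on $\alpha<\omega_1$, an $\omega$-sequence of intervals $\bar I^\alpha$ such that $\mathrm{cl}(\bigcup\bar I^\alpha)\in G$ and $\bigcup\bar I^\alpha$ contains no endpoint used earlier. This is possible by 1.3(2) and density, since the earlier endpoints form a countable set in $V$. Let $\dot s$ name $\langle\bar I^\alpha:\alpha<\omega_1\rangle$.

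$(*)$ For each $p$ and $n$ there is $\alpha<\omega_1$ such that $\dot s\restriction\alpha$ has more than $\mu_n$ possible values below $p$.

[Why? Otherwise all possible endpoints lie in a set $Z\in V$ of size $\mu_n$. Choose intervals $J_m$ missing $Z$ with $|p\cap J_m|=\mu_m$, and let $p[\bar J]\in G$. For each $\alpha$ some $J_m$ meets, and so is included in, an interval of $\bar I^\alpha$. One $m$ serves infinitely many $\alpha$. The corresponding intervals pairwise meet, so their maxima strictly decrease with $\alpha$, which is impossible.]

Below a given $p$ use $(*)$ to build a tree of conditions of height $\omega$, in which each node of level $n$ has $\mu_n$ successors deciding one initial segment of $\dot s$ in different ways. Take a limit along each branch, and extend it to decide a proper initial segment of $\dot s$ that includes those decided on the branch. We obtain $\prod_n\mu_n=\mu^{\aleph_0}$ different sequences, each forced by an extension of $p$ to be a proper initial segment of $\dot s$.

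As $|D|\le\mu^{\aleph_0}$, we can choose such a sequence $s_{p,\xi}$ for each $(p,\xi)\in D\times\mu^{\aleph_0}$, without repetitions. By density, the partial map $s_{p,\xi}\mapsto\xi$ sends the $\aleph_1$ initial segments of $\dot s[G]$ onto $(\mu^{\aleph_0})^V$. $\square_{1.12}$

**1.13 Conclusion.** *Theorem 0.3 holds for singular $\mu$.*

*Proof.* For $q\in D$, listed increasingly as $\langle x_\alpha:\alpha<\mu\rangle$, let $c_q$ have the value $\alpha$ on $[x_\alpha,x_{\alpha+1})$ and the value $0$ below $x_0$. For every $p\in\mathbb P_\mu$ there is $q\in D$ with $q\subseteq\mathrm{acc}(p)$, and then $c_q[p]=\mu$. By 1.11, $\mathbb P_\mu$ forces $|\chi|\le|D|$. Now apply 1.4(1), together with 1.9 or 1.12. $\square_{1.13}$

## §2 The case of a regular uncountable cardinal

We first prove $\boxtimes$(i) and then 0.4. Nothing from §1 is used before 2.8.

**2.1 Context.** $\kappa$ is regular and uncountable, and $\mathfrak b=\mathfrak b_\kappa$, a regular cardinal above $\kappa$. The symbols $\subseteq^*$, $\le^*$, $<^*$ ignore bounded subsets of $\kappa$. Fix:

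(a) a $<^*$-increasing unbounded sequence $\langle f_\alpha:\alpha<\mathfrak b\rangle$ in ${}^\kappa\kappa$ with $f_\alpha(i)>i$;

(b) for each $\delta\in S=\{\delta<\mathfrak b:\mathrm{cf}(\delta)=\kappa\}$, an increasing cofinal map $\nu_\delta:\kappa\to\delta$.

We force with $\mathbb P_\kappa$, so $G$ is an ultrafilter on the ground model power set of $\kappa$.

**2.2 Definition.** Let $g\in{}^\kappa\kappa$ and $p\in\mathbb P_\kappa$.

1) $h_\alpha(\xi)=\min\{i:\xi<f_\alpha(i)\}$, and $B^g_\alpha=\{\xi:h_\alpha(\xi)<g(\xi)\}$.

2) $\tau(g)$ names the least $\alpha$ with $B^g_\alpha\in G$, if there is one. So $p$ forces $\tau(g)=\delta$ iff $p\subseteq^*B^g_\delta$ and $p\cap B^g_\alpha$ is bounded for all $\alpha<\delta$.

3) $g$ *diverges* on $p$ if all its fibres in $p$ are bounded. It is *wide* on $p$ if $\kappa$ of its fibres in $p$ are unbounded.

4) For $\alpha<\mathfrak b$ and $\delta\in S$, let $g_{\alpha,\delta}(\xi)$ be the least $j$ with $\xi\in B^{h_\alpha}_{\nu_\delta(j)}$, or $0$ if there is none.

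**2.3 Observation.** 1) Each $h_\alpha$ diverges on $\kappa$. If $\alpha<\beta$, then $h_\beta\le^*h_\alpha$, and so $B^g_\alpha\subseteq^*B^g_\beta$.

2) If $g$ is unbounded on $p$, then $p\cap B^g_\alpha$ is unbounded for all large enough $\alpha$.

*Proof.* 1) If $h_\alpha(\xi)=i$ then $\xi<f_\alpha(i)$, so the fibres are bounded. For large $\xi$ this $i$ is large, so $\xi<f_\beta(i)$ as well.

2) Choose $\xi_i\in p$ with $\xi_i>i$ and $g(\xi_i)>i$. For all large $\alpha$ there are unboundedly many $i$ with $\xi_i<f_\alpha(i)$, and for these $h_\alpha(\xi_i)\le i<g(\xi_i)$. $\square_{2.3}$

By 2.3 and density, $\tau(h_\alpha)$ is always defined. So in $V[G]$ we may set
$$\beta_0=0,\qquad\beta_{n+1}=\tau(h_{\beta_n}).$$
Note that $h_{\beta_{n+1}}<h_{\beta_n}$ on a set in $G$.

**2.4 Claim.** *If $g$ is wide on $p$, there is a club $E\subseteq\mathfrak b$ such that for each $\delta\in E\cap S$ some $r\subseteq p$ forces $\tau(g)=\delta$.*

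*Proof.* As $h_\alpha$ diverges, $B^g_\alpha$ meets each fibre of $g$ in a bounded set. So $g$ is unbounded on $p\setminus B^g_\alpha$, and by 2.3(2) there is $\alpha'>\alpha$ with $p\cap B^g_{\alpha'}\setminus B^g_\alpha$ unbounded. Let $E$ be the club of ordinals closed under $\alpha\mapsto\alpha'$. For $\delta\in E\cap S$ and $i<\kappa$, the set
$$p\cap B^g_\delta\setminus\bigcup_{j\le i}B^g_{\nu_\delta(j)}$$
is unbounded. Pick $\xi_i>i$ in it, and let $r=\{\xi_i:i<\kappa\}$. $\square_{2.4}$

**2.5 Claim.** *For every $p$ there are $n<\omega$, $\alpha<\mathfrak b$, $\delta\in S$ and a condition $q\subseteq p$ such that:*

(a) *$g_{\alpha,\delta}$ is wide on $q$;*

(b) *every condition $r\subseteq q$ on which $g_{\alpha,\delta}$ diverges forces $\beta_n=\alpha$ and $\beta_{n+1}=\delta$.*

*Proof.* Let $T_n$ be the set of possible values of $\langle\beta_0,\dots,\beta_n\rangle$ below $p$.

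$(*)_1$ $|T_n|\ge\kappa$ for some $n$.

[Why? Otherwise the set $W$ of ordinals occurring in these sequences has size $<\kappa$. For almost all $\xi$ the map $\alpha\mapsto h_\alpha(\xi)$ is then non-increasing on $W$, so it has finitely many values. Take $m<\omega$ and a condition $q\subseteq p$ such that it has at most $m$ values for every $\xi\in q$. But if $q\in G$, some $\xi\in q$ satisfies $h_{\beta_0}(\xi)>\dots>h_{\beta_m}(\xi)$.]

Take $n$ with $|T_n|<\kappa\le|T_{n+1}|$. There are $\eta\in T_n$, an increasing sequence $\langle\gamma_i:i<\kappa\rangle$ and conditions $p_i\subseteq p$ forcing $\langle\beta_0,\dots,\beta_{n+1}\rangle=\eta^\frown\langle\gamma_i\rangle$. Put $\alpha=\eta(n)$ and $\delta=\sup_i\gamma_i\in S$.

Let $\mathcal B$ consist of $B^{h_\alpha}_\delta$ together with, for each $k<n$, the set $B^{h_{\eta(k)}}_{\eta(k+1)}$ and the complements of the sets $B^{h_{\eta(k)}}_\zeta$ for $\zeta<\eta(k+1)$. Then $|\mathcal B|<\mathfrak b$, and $p_i\subseteq^*B$ for all $i$ and all $B\in\mathcal B$.

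$(*)_2$ There is $q\subseteq p$ with $p_i\subseteq^*q\subseteq^*B$ for all $i<\kappa$ and $B\in\mathcal B$.

[Why? This is Rothberger's interpolation argument. Choose $F_B\in{}^\kappa\kappa$ with $p_i\setminus F_B(i)\subseteq B$, let $F$ eventually dominate every $F_B$, and put $q=\bigcup_i(p_i\setminus F(i))$.]

By 2.2(2), $q$ forces $\langle\beta_0,\dots,\beta_n\rangle=\eta$. Since $p_i$ forces $\tau(h_\alpha)=\gamma_i$, the function $g_{\alpha,\delta}$ has the constant value $\min\{j:\nu_\delta(j)\ge\gamma_i\}$ on a tail of $p_i$. These values are unbounded in $\kappa$, which gives (a).

For (b), note that $g_{\alpha,\delta}\le j$ on $B^{h_\alpha}_{\nu_\delta(j)}$, so $r$ meets each of these sets in a bounded set. As $r\subseteq^*B^{h_\alpha}_\delta$, it forces $\tau(h_\alpha)=\delta$. $\square_{2.5}$

**2.6 Conclusion** (Balcar, Simon). *$\mathbb P_\kappa$ makes $\mathfrak b$ countable.*

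*Proof.* By (F2) fix $\ell:S\to\mathfrak b$ with all fibres stationary. We show that in $V[G]$ every $\xi<\mathfrak b$ equals $\ell(\tau(g_{\beta_n,\beta_{n+1}}))$ for some $n$.

Given $p$ and $\xi$, take $n,\alpha,\delta,q$ from 2.5. By 2.4 there are $\gamma\in S$ with $\ell(\gamma)=\xi$ and $r\subseteq q$ forcing $\tau(g_{\alpha,\delta})=\gamma$. On a tail of $r$ we have $g_{\alpha,\delta}>h_\gamma$, so $g_{\alpha,\delta}$ diverges on $r$. Hence $r$ also forces $\beta_n=\alpha$ and $\beta_{n+1}=\delta$. $\square_{2.6}$

Shelah proves 0.4 in two cases, and remarks that the argument for $\mathfrak b=\kappa^+$ can be adapted to cover both. We follow that route.

**2.7 Claim.** *There is a family $\mathcal F\subseteq{}^\kappa\kappa$ of size at most $\mathfrak b$ such that, for every $p\in\mathbb P_\kappa$, some $c\in\mathcal F$ takes each value $i<\kappa$ on an unbounded subset of $p$. Passing to fibres, Theorem 0.4 follows.*

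*Proof.* We first prepare the labels.

$(*)$ There are at most $\mathfrak b$ functions $\ell$, each from a subset of $S$ of size $\kappa$ to $\kappa$, such that for each club $E\subseteq\mathfrak b$ one of them maps $E\cap\mathrm{dom}(\ell)$ onto $\kappa$.

[Why? For each $\rho\le\mathfrak b$ of cofinality $\kappa^+$, fix a club of $\rho$ of order type $\kappa^+$. By (F2), label its points of cofinality $\kappa$ by ordinals below $\kappa$ so that each label occurs on a stationary subset of $\rho$. Take all initial segments of size $\kappa$ of these labellings. Given $E$, let $\rho$ be the supremum of its first $\kappa^+$ points. Every label occurs on $E\cap\rho$, and hence all occur on a bounded part of it.]

For each such $\ell$ list $\mathrm{dom}(\ell)$ as $\langle e_j:j<\kappa\rangle$. For $g=g_{\alpha,\delta}$ and $\zeta<\mathfrak b$ define
$$c_{g,\ell,\zeta}(\xi)=\ell\bigl(\min\{e_j: j<h_\zeta(\xi),\ \xi\in B^g_{e_j}\}\bigr),$$
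with value $0$ if the set is empty. These functions form $\mathcal F$.

Given $p$, use 2.5(a) to find $g=g_{\alpha,\delta}$ wide on $p$. Take $E$ from 2.4 and then $\ell$ from $(*)$. Fix $i<\kappa$. There are $\gamma\in\mathrm{dom}(\ell)$ with $\ell(\gamma)=i$ and $r\subseteq p$ forcing $\tau(g)=\gamma$.

Let $k(\xi)$ be the least $j$ with $e_j<\gamma$ and $\xi\in B^g_{e_j}$, or $\xi$ if there is none. By 2.2(2), $k$ diverges on $r$. So by 2.3(2), for all large $\zeta$, unboundedly many $\xi\in r$ satisfy $h_\zeta(\xi)<k(\xi)$. If such a $\xi$ is large enough, then $\xi\in B^g_\gamma$ and $\gamma=e_j$ for some $j<h_\zeta(\xi)$. The minimum in the definition is then $\gamma$, so $c_{g,\ell,\zeta}(\xi)=i$.

Since $\mathrm{cf}(\mathfrak b)>\kappa$, one $\zeta$ is large enough for all $i<\kappa$. $\square_{2.7}$

**2.8 Conclusion.** *Theorem 0.3 holds for regular uncountable cardinals.*

*Proof.* By 2.7 and 1.11, $\mathbb P_\kappa$ forces $|\chi|\le|\mathfrak b|$. Now apply 2.6. $\square_{2.8}$
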